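\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\partial}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gk}{GKdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\dif}{Diff}
\DeclareMathOperator{\coeff}{Coeff}
\DeclareMathOperator{\cend}{Cend}

\begin{document}

\title[On unital conformal algebras of linear growth]
{On unital conformal algebras of linear growth:\\ an elementary proof}
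\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Retakh's classification of unital
associative conformal algebras of linear growth, and refine its
semisimple case to a direct sum decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

Kac's notion of a conformal algebra \cite{K1} turns the commutation
relations between local fields into an algebraic structure. Associative
conformal algebras arise when such structures act on modules, the
basic example being the algebra $\cend_n$ of conformal endomorphisms of
a free module of rank $n$. Throughout, the ground field $\kk$ is
algebraically closed of characteristic $0$.

\begin{definition}
An \emph{associative conformal algebra} is a $\kk[\D]$-module $C$ with
a $\kk$-bilinear map $C\times C\to C[\lambda]$, written
$a\circ_\lambda b=\sum_{j\geq0}\frac{\lambda^j}{j!}\,a_{(j)}b$,
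such that
\begin{enumerate}
\item $(\D a)\circ_\lambda b=-\lambda\,(a\circ_\lambda b)$ and
$a\circ_\lambda(\D b)=(\D+\lambda)(a\circ_\lambda b)$;
\item $(a\circ_\lambda b)\circ_\mu c=a\circ_\lambda(b\circ_{\mu-\lambda}c)$.
\end{enumerate}
It is \emph{unital} if it has an element $e$ with $e\circ_\lambda e=e$
and $e\circ_0a=a$ for all $a\in C$.
\end{definition}

An algebra, conformal or ordinary, has \emph{linear growth} if it is
finitely generated of Gelfand--Kirillov dimension $1$. Retakh showed
that the simple unital conformal algebras of linear growth are the
$\cend_n$ \cite{Re1}, and then proved the following
\cite[Theorem 0.2]{Re2}.

\begin{theorem}\label{main}
Suppose that $C$ is a unital associative conformal algebra of linear
growth.
\begin{itemize}
\item If $C$ is prime, then either $C\cong\cend_n$ for some $n$, or $C$
embeds into $\cur B$ for a prime algebra $B$ of linear growth.
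\item If $C$ is semisimple, then $C$ embeds into $\cend_n\oplus\cur B$
for some $n$ and some semiprime algebra $B$ that is finite-dimensional
or of linear growth.
\item If $C$ has a nonzero nilpotent ideal, then $\coeff C$ is not
semiprime.
\end{itemize}
\end{theorem}

The proof in \cite{Re2} rests on the structure theory of Small,
Stafford and Warfield \cite{SW,SSW}: an algebra of linear growth has a
nilpotent nilradical, and is finite over its center if it is semiprime.
It then classifies locally nilpotent derivations of the center, uses
that derivations of central simple algebras are inner, and reduces the
semisimple case to the prime one through Goldie quotient rings. The
related papers \cite{BKL,Ko1,Ko2} concern conformal algebras that are
simple or have a finite faithful module, and we know of no other proof
of Theorem~\ref{main}.

The proof given here needs none of this theory. Apart from the basic
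formalism of conformal algebras, it uses only Burnside's theorem, the
Cayley--Hamilton theorem, the Chinese remainder theorem and Zorn's
lemma. As in \cite{Re1,Re2}, we first replace $C$ by an ordinary
algebra $A$ with a locally nilpotent derivation $\delta$. We then look
at the matrix representations of $A$ instead of its center. Each
surjection $\rho\colon A\to M_n(\kk)$ has a Taylor expansion
\[
\hat\rho=\rho\circ\exp(x\delta)\colon A\longrightarrow M_n(\kk[x]),
\]
and either $\hat\rho$ is onto or it has the same kernel as $\rho$.
Representations of the first kind split off summands $\cend_n$. On what
remains $\delta$ is nilpotent, and one formula gives the embedding into
a current algebra. This treats the prime and semisimple cases together.
It also shows that the algebras $\cend_n$ occur as direct summands
(Theorem~\ref{decomp}).

Section~\ref{sec.prelim} carries out the passage from $C$ to $A$ and
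settles the last assertion of Theorem~\ref{main}.
Section~\ref{sec.semisim} proves the other two, and
Section~\ref{sec.ex} illustrates the two constructions. Several lemmas
are known in some form. We indicate their sources and prove all of them.

\section{Preliminaries}\label{sec.prelim}

All conformal algebras below are associative. An \emph{ideal} of $C$ is
a $\kk[\D]$-submodule closed under all products $a_{(j)}b$ with
elements of $C$ on either side. For ideals $I,I'$, the span $II'$ of
all $a_{(j)}b$ with $a\in I$, $b\in I'$ is again an ideal. We call $C$
\emph{semisimple} if it has no nonzero nilpotent ideal, and
\emph{prime} if $II'\neq0$ whenever $I,I'\neq0$. Prime algebras are
semisimple. Primeness is defined differently in \cite{Re2};
Lemma~\ref{coeff} shows that our definition covers that one.

\subsection{Basic constructions}

Let $A$ be an associative algebra with a locally nilpotent derivation
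$\delta$. The \emph{differential conformal algebra} $\dif(A,\delta)$ is
the module $A[\D]=\kk[\D]\otimes A$ with the product determined by
\[
a\circ_\lambda b=a\cdot\exp(\lambda\delta)(b),\qquad a,b\in A.
\]
(The sign of $\delta$ is opposite in \cite{Re2}.) The two cases that
occur in Theorem~\ref{main} are
\[
\cend_n=\dif(M_n(\kk[x]),d/dx),\qquad \cur B=\dif(B,0).
\]
In the \emph{current algebra} $\cur B=B[\D]$ one has
$f(\D)\circ_\lambda g(\D)=f(-\lambda)g(\D+\lambda)$.

The \emph{coefficient algebra} $\coeff C$ is the associative algebra
spanned by symbols $a(n)$, where $a\in C$ and $n\in\ZZ$, which are
linear in $a$ and satisfy $(\D a)(n)=-n\,a(n-1)$. Its product is
\begin{equation}\label{eq.coeff}
a(m)b(n)=\sum_{j\geq0}\binom mj(a_{(j)}b)(m+n-j).
\end{equation}
If $a(n)=0$ for all $n$, then $a=0$; see \cite{K1}. The elements $a(0)$
form a subalgebra $(\coeff C)_0$. In \cite{Re2}, $C$ is called prime
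when this subalgebra is prime.

\subsection{Unital conformal algebras}

In a unital conformal algebra, associativity gives
\begin{equation}\label{eq.group}
e\circ_\mu(e\circ_\lambda a)=e\circ_{\lambda+\mu}a.
\end{equation}

\begin{lemma}\label{coeff}
Let $C$ be unital. If $C$ has a nonzero nilpotent ideal, then neither
$\coeff C$ nor $(\coeff C)_0$ is semiprime. If $(\coeff C)_0$ is prime,
then so is $C$.
\end{lemma}

\begin{proof}
For an ideal $I$ of $C$, let $I_*$ be the span of all $a(n)$ with
$a\in I$, and let $I_0=\{a(0)\mid a\in I\}$. By \eqref{eq.coeff} these
are ideals of $\coeff C$ and $(\coeff C)_0$ respectively, and
$I_*I'_*\subset(II')_*$, $I_0I'_0\subset(II')_0$. So it suffices to
show that $I\neq0$ implies $I_0\neq0$. Take $0\neq a\in I$. The
polynomial $e\circ_\lambda a$ is nonzero; let $b\in I$ be its leading
coefficient. By \eqref{eq.group}, $e\circ_\mu b=b$. Hence
$b(n)=e(n)b(0)$ for all $n$, and so $b(0)\neq0$.
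\end{proof}

The differential form of $C$ in the next lemma is due to Retakh
\cite[Proposition 3.5]{Re1}. Semiprimeness is deduced in \cite{Re2}
from \cite{SSW}, but it needs no assumption on growth.

\begin{lemma}\label{diff}
A semisimple unital conformal algebra $C$ has the form $\dif(A,\delta)$
with $A$ unital and semiprime.
\end{lemma}

\begin{proof}
Put $A=\{b\in C\mid b\circ_\lambda e=b\}$. For $a\in C$ and $b\in A$ we
have
$(a\circ_\lambda b)\circ_\mu e=a\circ_\lambda(b\circ_{\mu-\lambda}e)
=a\circ_\lambda b$, so $a\circ_\lambda b\in A[\lambda]$. In particular
$a\circ_\lambda e=\sum_j(-\lambda)^ja_j$ with $a_j\in A$. For every
$c\in C$,
\[
\Big(\sum_j\D^ja_j\Big)\circ_\lambda c
=(a\circ_\lambda e)\circ_\lambda c
=a\circ_\lambda(e\circ_0c)=a\circ_\lambda c.
\]
The left annihilator of $C$ is an ideal with zero square, so it
vanishes, and $a=\sum_j\D^ja_j$. Such an expression with $a_j\in A$ is
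unique, since the $a_j$ can be read off from $a\circ_\lambda e$. Thus
$C=\kk[\D]\otimes A$.

The product $ab=a\circ_0b$ makes $A$ an associative algebra with
identity $e$. For $b\in A$ put $\sigma_\lambda(b)=e\circ_\lambda b$. By
\eqref{eq.group}, $\sigma_\lambda=\exp(\lambda\delta)$, where
$\delta(b)=e_{(1)}b$ is locally nilpotent. For $a,b\in A$,
\[
a\circ_\lambda b=(a\circ_0e)\circ_\lambda b=a\,\sigma_\lambda(b),
\qquad
\sigma_\lambda(ab)=(e\circ_\lambda a)\circ_\lambda b
=\sigma_\lambda(a)\sigma_\lambda(b).
\]
So $\delta$ is a derivation and $C=\dif(A,\delta)$.

Suppose that $AaA$ is nilpotent, and let $\delta^{m+1}a=0$. Since
$\sigma_0,\dots,\sigma_m$ are automorphisms, the ideal
$I=\sum_{j=0}^mA\sigma_j(a)A$ is nilpotent. By the Vandermonde
determinant, the $\sigma_j(a)$ span the same space as
$a,\delta a,\dots,\delta^ma$, so $I$ is $\delta$-stable. Hence $I[\D]$
is a nilpotent ideal of $C$, and $a=0$.
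\end{proof}

\subsection{Gelfand--Kirillov dimension}\label{sub.gk}

For a finitely generated unital algebra $A$, we write $V$ for a
finite-dimensional generating subspace containing $1$. Then
$\gk A=\limsup_r\log_r\dim V^r$. If $\dim A=\infty$, the chain
$\kk=V^0\subset V\subset V^2\subset\cdots$ increases strictly, so
\begin{equation}\label{eq.lower}
\dim V^r\geq r+1.
\end{equation}
For a finitely generated conformal algebra,
$\gk C=\limsup_r\log_r\rk C_r$, where $C_r$ is the $\kk[\D]$-span of
the products of at most $r$ generators. Neither number depends on the
choice of generators.

Let $C=\dif(A,\delta)$ be finitely generated, with $A$ unital. By local
nilpotence there is a finite-dimensional $\delta$-stable subspace
$V\ni1$ of $A$ such that $V[\D]$ contains the generators of $C$. Taking
a basis of $V$ as new generators, we get $C_r=V^r[\D]$. So $V$
generates $A$, and $\gk A=\gk C$.

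\section{Semisimple conformal algebras of linear growth}
\label{sec.semisim}

\subsection{Associative algebras of linear growth}

In this subsection $A$ is a finitely generated unital algebra with
$\gk A\leq1$. The first lemma is the combinatorial fact behind
Bergman's gap theorem \cite[Chapter 2]{KL}. We prove it by the
periodicity argument of Morse and Hedlund \cite{MH}.

\begin{lemma}\label{words}
There are an integer $s$ and elements $u_i,w_i,v_i\in A$ such that
\[
A=\sum_{i=1}^su_i\,\kk[w_i]\,v_i
\qquad\text{and}\qquad
\dim V^r\leq s(r+1)\ \text{ for all }r.
\]
\end{lemma}

\begin{proof}
Order the words in a basis of $V$ by length and then lexicographically.
Call a word \emph{normal} if in $A$ it is not a linear combination of
smaller words. Normal words of length at most $r$ form a basis of
$V^r$, and subwords of normal words are normal. Call a word
\emph{extendable} if infinitely many normal words begin with it.
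Subwords of extendable words are extendable, and each extendable word
stays extendable after a suitable letter is appended.

So the number of extendable words of length $n$ is nondecreasing in
$n$. It cannot increase at every step, since then $\dim V^r\geq r^2/2$.
Thus for some $n$, each extendable word of length $n$ has exactly one
extendable continuation by a letter. Repeatedly applying this rule to
the last $n$ letters continues each such word to an infinite sequence.
There are finitely many of these sequences. Each is eventually
periodic, because some block of $n$ letters must recur.

Only finitely many normal words begin with a non-extendable word of
length $n+1$. Choose $l$ so that they all have length at most $n+l$.
Delete the last $l$ letters from a normal word of length greater than
$n+l$. In what remains, every subword of length $n+1$ is extendable, so
what remains is an initial segment of one of our sequences. Hence all
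normal words lie in finitely many families
$\{u_iw_i^jv_i\mid j\geq0\}$, $1\leq i\leq s$, with $w_i$ nonempty.
Each family has at most $r+1$ words of length at most $r$.
\end{proof}

The next lemma is all that we need about semiprime algebras. It also
follows from \cite{SSW}. For other direct approaches to that theory
see \cite{Le,PSW}; the Cayley--Hamilton theorem is used in \cite{PSW}
to bound $n$, as it is here. Viewing $A$ as a module of finite rank
over a polynomial ring is a familiar device in this subject.

\begin{lemma}\label{reps}
If $\rho\colon A\to M_n(\kk)$ is a surjective homomorphism, then
$n\leq s$. If $A$ is semiprime, the intersection $J$ of the kernels of
all such $\rho$ is zero.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem $\dim\rho(\kk[w_i])\leq n$, so
$n^2\leq sn$.

By Burnside's theorem, $A$ acts on any finite-dimensional simple module
as the full matrix algebra, so $J$ annihilates that module. Hence $J^m$
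annihilates every left or right $A$-module of dimension $m$.

Fix $i$, and let $w_i\in V^d$. Let a variable $z$ act on $A$ as right
multiplication by $w_i$, and put $T_i=A\otimes_{\kk[z]}\kk(z)$. If
$a_1,\dots,a_m\in V^h$ are independent over $\kk[z]$, then the elements
$a_jw_i^l$ with $0\leq l\leq r$ are independent over $\kk$ and lie in
$V^{h+dr}$. So $m(r+1)\leq s(h+dr+1)$ for all $r$, and $m\leq sd$. Thus
$T_i$ has finite dimension over $\kk(z)$, say $m$.

Left multiplication on $T_i$ is a homomorphism $A\to M_m(\kk(z))$.
Since $A$ is finitely generated, all entries lie in $\kk[z,1/f]$ for
one polynomial $f\neq0$. Each substitution $z=\alpha\in\kk$ with
$f(\alpha)\neq0$ gives an $m$-dimensional $A$-module, which $J^m$
annihilates. There are infinitely many such $\alpha$, so $J^mT_i=0$.

Choose $N\geq1$ with $J^NT_i=0$ for all $i$, and let $a\in J^N$. Then
$au_i\otimes1=0$ in $T_i$, that is, $au_if_i(w_i)=0$ for some nonzero
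polynomial $f_i$. So the right ideal $aA=\sum_iau_i\kk[w_i]v_i$ is
finite-dimensional, and a power of $J$ annihilates it. As
$aA\subset J$, it is nilpotent. If $A$ is semiprime, this gives $a=0$.
Hence $J^N=0$, and $J=0$.
\end{proof}

\subsection{Algebras with a locally nilpotent derivation}

The following dichotomy is a form of the unital case of Kac's
conjecture \cite{K2} on irreducible subalgebras of $\cend_n$. That case
was proved in \cite[Theorem 5.3]{BKL}, and the general one in
\cite{Ko1}. We obtain it by the rank-reduction argument known from
proofs of Burnside's theorem \cite{HR,LR}.

\begin{lemma}\label{dich}
Let $S$ be a subalgebra of $M_n(\kk[x])$ closed under $d/dx$, and
suppose that evaluation at $x=0$ maps $S$ onto $M_n(\kk)$. Then either
this map is injective or $S=M_n(\kk[x])$.
\end{lemma}

\begin{proof}
Differentiating, we see that $S$ contains nonzero constant matrices.
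Let $c$ be one of least rank, and let $U=c(\kk^n)$. The restrictions
$cb|_U$, $b\in S$, form a subalgebra $E$ of $(\End U)[x]$. It is closed
under $d/dx$, its values at $x=0$ fill $\End U$, and $Ec=cSc\subset S$.

If $g\in E$ is constant and $\alpha$ is an eigenvalue of $g$, then
$(g-\alpha)c\in S$ has smaller rank than $c$, so $g=\alpha$. Therefore,
by differentiation, every nonzero element of $E$ has a scalar leading
coefficient.

Suppose that $0\neq b\in S$ and $b(0)=0$. Let $h$ be the lowest nonzero
coefficient of $b$, and choose $b_1,b_2\in S$ with
$c\,b_1(0)\,h\,b_2(0)\,c\neq0$. Then $cb_1bb_2|_U\in E$ is nonzero and
vanishes at $0$, so it is not constant. Differentiating and rescaling,
we find in $E$ an element $y=x+g$ with $g\in\End U$, and also its
derivative $1$. Subtracting scalar multiples of powers of $y$ to cancel
leading terms, we get $E=\kk[y]$. Thus $\End U$ is commutative,
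$\dim U=1$, and $E=\kk[x]$.

It follows that $\kk[x]c\subset S$, so $S$ contains the
$\kk[x]$-module $W=\kk[x]ScS$. This module is closed under $d/dx$, so
with each $f$ it contains $f(0)=\sum_j(-x)^jf^{(j)}/j!$. Hence
$W\supset M_n(\kk)\,c\,M_n(\kk)=M_n(\kk)$, and $S=M_n(\kk[x])$.
\end{proof}

\begin{lemma}\label{split}
Let $A$ be a finitely generated semiprime unital algebra with
$\gk A\leq1$, and let $\delta$ be a locally nilpotent derivation of
$A$. Then
\[
A\cong M_{n_1}(\kk[x])\oplus\dots\oplus M_{n_q}(\kk[x])\oplus A',
\qquad q\geq0,
\]
where $\delta$ acts as $d/dx$ on each $M_{n_i}(\kk[x])$ and as a
nilpotent derivation on $A'$.
\end{lemma}

\begin{proof}
For a surjection $\rho\colon A\to M_n(\kk)$, consider the Taylor
homomorphism
\[
\hat\rho\colon A\to M_n(\kk[x]),\qquad
\hat\rho(a)=\sum_{j\geq0}\rho(\delta^ja)\frac{x^j}{j!}.
\]
It carries $\delta$ to $d/dx$, and $\hat\rho(a)(0)=\rho(a)$. Its kernel
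$P_\rho$ is $\delta$-stable and lies in $\ker\rho$, so
$\bigcap_\rho P_\rho=0$ by Lemma~\ref{reps}. By Lemma~\ref{dich} there
are two possibilities:
\begin{enumerate}
\item[(a)] $\hat\rho$ identifies $A/P_\rho$ with $M_n(\kk[x])$;
\item[(b)] $\dim A/P_\rho=n^2\leq s^2$, and therefore
$\delta^{s^2}A\subset P_\rho$.
\end{enumerate}
Let $Q$ be the intersection of the ideals of type (b), with $Q=A$ if
there are none. Then $\delta^{s^2}=0$ on $A'=A/Q$.

A nonzero ideal of $M_n(\kk[x])$ closed under $d/dx$ contains a nonzero
constant matrix, and so is the whole algebra. Hence an ideal of type
(a) is maximal among proper $\delta$-stable ideals. It does not contain
$Q$, because $d/dx$ is not nilpotent. So if $P_1,\dots,P_q$ are
distinct ideals of type (a), then $P_1,\dots,P_q,Q$ are pairwise
comaximal. By the Chinese remainder theorem, the map
\begin{equation}\label{eq.crt}
A\longrightarrow A/P_1\oplus\dots\oplus A/P_q\oplus A'
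\end{equation}
is onto. For some $h$, the space $V^h$ contains preimages of the
identity elements of all these summands. Then the image of $V^{h+r}$
contains the direct sum of the images of $V^r$ in the $A/P_i$. By
\eqref{eq.lower} and Lemma~\ref{words}, $q(r+1)\leq s(h+r+1)$ for all
$r$, so $q\leq s$. We may therefore take $P_1,\dots,P_q$ to be all the
ideals of type (a), and then \eqref{eq.crt} is injective as well.
\end{proof}

\subsection{Classification of prime and semisimple conformal algebras}

It remains to deal with nilpotent derivations. Formula \eqref{eq.phi}
below is a version of Retakh's change of conformal identity
\cite[Lemma 2.8]{Re2}, which applies when $\delta=\ad t$ with $t$
nilpotent. To obtain such a $t$ we simply adjoin the operator $\delta$
to $A$.

\begin{lemma}\label{current}
Let $C=\dif(A,\delta)$, where $A$ is finitely generated and unital and
$\delta^N=0$. Then $C$ embeds into $\cur B$ for a finitely generated
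unital algebra $B$ with $\gk B\leq\gk A$. One can choose $B$ prime if
$C$ is prime, and semiprime if $C$ is semisimple.
\end{lemma}

\begin{proof}
Embed $A$ into $\End_\kk A$ by left multiplication, and let $R$ be the
subalgebra generated by $A$ and the operator $t=\delta$. Then $t^N=0$,
and $ta-at=\delta(a)$ for $a\in A$. Choosing $V$ to be $\delta$-stable,
we get $(V+\kk t)^r\subset\sum_{j<N}V^rt^j$. So $\gk R\leq\gk A$.

Define a $\kk[\D]$-linear map $\varphi\colon C=A[\D]\to R[\D]=\cur R$
by
\begin{equation}\label{eq.phi}
\varphi(f)=f\exp(-\D t).
\end{equation}
It is injective, since $\exp(-\D t)$ is a unit of the polynomial ring
$R[\D]$. It is a homomorphism, since for $a,b\in A$
\[
\varphi(a)\circ_\lambda\varphi(b)
=a\exp(\lambda t)\,b\exp(-\lambda t)\exp(-\D t)
=a\cdot\exp(\lambda\delta)(b)\cdot\exp(-\D t)
=\varphi(a\circ_\lambda b).
\]

By Zorn's lemma, choose an ideal $K$ of $R$ maximal subject to
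$\varphi(C)\cap K[\D]=0$, and put $B=R/K$. Then $C$ embeds into
$\cur B$, and $C\cap I[\D]$ is a nonzero ideal of $C$ for every nonzero
ideal $I$ of $B$. If $II'=0$ in $B$, the corresponding ideals of $C$
also have zero product. This proves the last assertion.
\end{proof}

\begin{theorem}\label{decomp}
Let $C$ be a finitely generated semisimple unital conformal algebra
with $\gk C\leq1$. Then
\[
C\cong\cend_{n_1}\oplus\dots\oplus\cend_{n_q}\oplus\,C',\qquad q\geq0,
\]
where $C'$ is a subalgebra of $\cur B$ for a finitely generated
semiprime algebra $B$ with $\gk B\leq1$. If $C'$ is prime, $B$ can be
chosen prime.
\end{theorem}

\begin{proof}
By Lemma~\ref{diff} and \S\ref{sub.gk}, $C=\dif(A,\delta)$ with $A$ as
in Lemma~\ref{split}. That lemma gives the decomposition, with
$C'=\dif(A',\delta)$. As a direct summand of $C$, the algebra $C'$ is
semisimple. As a quotient of $A$, the algebra $A'$ is finitely
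generated with $\gk A'\leq1$. Now apply Lemma~\ref{current} to $C'$, or
take $B=\kk$ if $C'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The third assertion is part of Lemma~\ref{coeff}.

Let $C$ be semisimple. In Theorem~\ref{decomp}, the sum of the
$\cend_{n_i}$ embeds into a single $\cend_n$ as block diagonal
matrices. By \eqref{eq.lower}, $B$ is finite-dimensional or of linear
growth. This is the second assertion.

Let $C$ be prime, in our sense or, by Lemma~\ref{coeff}, in that of
\cite{Re2}. Then the decomposition has only one nonzero summand. So
either $C\cong\cend_n$, or $C\cong C'\subset\cur B$ with $B$ prime. In
the latter case $\dim B=\infty$, because $C$ has infinite rank over
$\kk[\D]$. Hence $B$ has linear growth.
\end{proof}

\section{Examples of prime unital conformal algebras}\label{sec.ex}

Both maps used in the proof are explicit. Write $e_{12}$ for the usual
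matrix unit.

\begin{example}
Let $A=M_2(\kk[x])$ and $\delta=d/dx+\ad e_{12}$, and let $\rho$ be
evaluation at $0$. Then
\[
\hat\rho(a)=(1+xe_{12})\,a\,(1-xe_{12}).
\]
This map is bijective and gives an isomorphism
$\dif(A,\delta)\cong\cend_2$.
\end{example}

\begin{example}
Let $A=\kk+xM_2(\kk[x])$ and $\delta=\ad e_{12}$. Here $\delta^3=0$, so
all the ideals $P_\rho$ are of type (b). Formula \eqref{eq.phi} with
$t=e_{12}$ gives the embedding
\[
\dif(A,\delta)\longrightarrow\cur M_2(\kk[x]),\qquad
f\longmapsto f\,(1-\D e_{12}).
\]
This is Retakh's example of a prime unital conformal algebra that lies
in a current algebra without being one \cite[Example 3.2]{Re2}. It is
the reason why $C'$ in Theorem~\ref{decomp} is only asserted to be a
subalgebra of $\cur B$.
\end{example}

\end{document}
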